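\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}

\begin{document}
\title{Pointwise convergence of multiple spherical averages\\
for commuting actions of Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that multiple (nonconventional) spherical averages of any order
converge almost everywhere for commuting measure-preserving actions of a word
hyperbolic group with Kazhdan's property~(T). The symmetric generating set is
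arbitrary, and neither ergodicity nor mixing is assumed. Convergence holds
along each of finitely many arithmetic progressions of radii, without
Ces\`aro smoothing, and is exponentially fast. We also obtain a pointwise
multiple ergodic theorem for convolution powers on every countable Kazhdan
group.
\end{abstract}

\section{Introduction}

\subsection{Formulation of the main results}

Let $Q$ be a countable group. A \emph{$k$-system} of $Q$ is a standard
probability space $(X,\nu)$ with $k$ measure-preserving actions
$T_1,\dots,T_k$ of $Q$ that commute with one another. We use the same letters
for the induced representations on functions,
$T_i^g\varphi=\varphi\circ(T_i^g)^{-1}$. The product
$T_{[i,j]}^g=T_i^g\cdots T_j^g$ is again an action of $Q$; for $i>j$ it is
understood to be trivial. To a finite signed measure $m$ on $Q$ we assign the
\emph{multiple average}
\begin{equation*}
A_m(\varphi_1,\dots,\varphi_k)=\sum_{g\in Q}m(g)\,
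T_{[1,1]}^g\varphi_1\cdot T_{[1,2]}^g\varphi_2\cdots T_{[1,k]}^g\varphi_k .
\end{equation*}
This triangular form is the usual one for noncommutative groups. For abelian
groups it is no restriction: commuting actions $U_1,\dots,U_k$ can be written
as $U_i=T_{[1,i]}$, with $T_1=U_1$ and $T_i=U_iU_{i-1}^{-1}$.

Now let $\Gamma$ be a group with a finite symmetric generating set $O$, and let
$S_O(n)$ and $B_O(n)$ be the sphere and the ball of radius $n$ in the word
metric. If $Q$ is a quotient of $\Gamma$, then $\Gamma$ acts on every
$k$-system of $Q$, and we can form the \emph{multiple spherical averages}
\begin{equation*}
s_n(\varphi_1,\dots,\varphi_k)=\frac1{\#S_O(n)}\sum_{g\in S_O(n)}\
\prod_{i=1}^kT_{[1,i]}^g\varphi_i .
\end{equation*}
For $k=1$, Bufetov, Khristoforov and Klimenko \cite{BKK} proved that the
Ces\`aro means of $s_n$ converge when $\Gamma$ is word hyperbolic. We treat all
$k$, and the averages $s_n$ themselves, under the assumption that $Q$ has
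\emph{property~\textup{(T)}}. This means that every unitary representation of
$Q$ with almost invariant unit vectors has a nonzero invariant vector.

\begin{theorem}\label{Thm:Main}
Let $\Gamma$ be a non-elementary word hyperbolic group, $O$ a finite symmetric
generating set, and $Q$ a quotient of $\Gamma$ with property~\textup{(T)}.
There is an integer $q\ge1$ for which the following holds.

Given $k\ge1$ and $p_1,\dots,p_k\in(1,\infty]$ with $\sum1/p_i<1$, there are
constants $C$ and $\theta<1$ such that, for every $k$-system of $Q$ and all
$\varphi_i\in L^{p_i}(X,\nu)$, one can find
$\ell_0,\dots,\ell_{q-1}\in L^1(X,\nu)$ with
\begin{equation}\label{eq:main}
\Bigl\|\,\sup_{n\ge0}\ \theta^{-n}
\bigl|s_n(\varphi_1,\dots,\varphi_k)-\ell_{n\bmod q}\bigr|\,\Bigr\|_1
\le C\prod_{i=1}^k\norm{\varphi_i}_{p_i}.
\end{equation}
The same is true for the averages over the balls $B_O(n)$.
\end{theorem}

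\begin{corollary}\label{Cor:Hyp}
Let $\Gamma$ be an infinite word hyperbolic group with property~\textup{(T)},
and let $O$ be a finite symmetric generating set. For any commuting
measure-preserving actions $T_1,\dots,T_k$ of $\Gamma$ and any bounded
functions $\varphi_i$, the averages $s_n(\varphi_1,\dots,\varphi_k)$ converge
almost everywhere along each residue class modulo $q=q(\Gamma,O)$. In
particular, their Ces\`aro means converge almost everywhere.
\end{corollary}

The corollary applies to cocompact lattices in $\mathrm{Sp}(n,1)$, $n\ge2$, and
to random groups of density between $1/3$ and $1/2$ in the triangular model
\cite{Zuk}. Taking $\Gamma$ free in Theorem~\ref{Thm:Main}, one obtains averages
over reduced words in the generators of an arbitrary countable Kazhdan group,
for example $\mathrm{SL}_d(\mathbb Z)$, $d\ge3$.

The parity homomorphism from a free group to $\mathbb Z/2$ shows that residue
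classes cannot be avoided. If all the actions $T_{[i,j]}$, $i\le j$, are weakly
mixing, then every $\ell_r$ equals $\prod_i\int\varphi_i\,d\nu$; this is checked
at the end of the paper. The range of exponents is optimal apart from the
endpoint. Indeed, when $T_2,\dots,T_k$ are trivial, $s_n$ is the ordinary
spherical average of $\varphi_1\cdots\varphi_k$, and this product need not be
integrable if $\sum1/p_i>1$.

For convolution powers, hyperbolicity plays no role.

\begin{theorem}\label{Thm:Walk}
Let $Q$ be a countable group with property~\textup{(T)}, and let $\mu$ be a
probability measure whose support generates $Q$ and contains the identity. Then
the averages $A_{\mu^{*n}}(\varphi_1,\dots,\varphi_k)$ satisfy the conclusion of
Theorem~\ref{Thm:Main} with $q=1$. In particular, they converge almost
everywhere. The limit does not depend on $\mu$.
\end{theorem}

Both theorems come from one inequality, Lemma~\ref{Lem:Main}, whose constants do
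not depend on the group. For finite groups it gives an expander mixing lemma
for corners.

\begin{corollary}\label{Cor:Finite}
Let $Q$ be a finite group, and let $\beta$ be a probability measure with
$\norm{\pi(\beta)}\le\eps\le1$ for every nontrivial irreducible unitary
representation $\pi$. Let $E_0,\dots,E_k\subset Q^k$. Choose $x\in Q^k$
uniformly, and choose $g\in Q$ independently of $x$. The probability that
\begin{equation*}
(gx_1,\dots,gx_i,x_{i+1},\dots,x_k)\in E_i\quad\text{for all }i=0,\dots,k
\end{equation*}
changes by at most $4\eps^{2^{-k^2}}$ when the uniform law of $g$ is replaced by
$\beta^{*k}$.
\end{corollary}

Our method gives no pointwise theorem without property~(T). For a free group,
such a theorem would include a version with Gaussian-type weights of the
pointwise problem for commuting transformations, discussed below. We also leave
the following open.

\begin{question}
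For a Kazhdan group, do the non-triangular averages
$\sum_g\mu^{*n}(g)\,T_1^g\varphi_1\cdots T_k^g\varphi_k$ converge?
\end{question}

\subsection{History}

Averages over spheres in a free group go back to Arnold and Krylov \cite{AK}.
Their pointwise convergence along even radii is due to Nevo and Stein \cite{NS}
in $L^p$, $p>1$, and to Bufetov \cite{Buf} in $L\log L$. Fuchsian groups were
treated by Bufetov, Klimenko and Series \cite{BKS}. For hyperbolic groups,
Fujiwara and Nevo \cite{FN} proved a pointwise theorem under a mixing
assumption. Ces\`aro convergence for all actions was established in \cite{BKK};
see also Pollicott and Sharp \cite{PS} and Bowen and Nevo \cite{BN}. All these
results concern $k=1$.

Multiple averages for commuting transformations arose in the work of
Furstenberg and Katznelson \cite{FK}. Tao \cite{Tao} proved that they converge
in norm, and other proofs were found by Austin \cite{Au10}, Host \cite{Host} and
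Walsh \cite{Walsh}. For triangular averages over F\o lner sets in amenable
groups, norm convergence was proved by Bergelson, McCutcheon and Zhang
\cite{BMZ} for $k=2$, and by Zorin-Kranich \cite{ZK} and Austin \cite{Au16} for
all $k$.

Much less is known about pointwise convergence. Bourgain \cite{Bou} proved it
for two powers of one transformation. It also holds for distal systems, by work
of Huang, Shao and Ye \cite{HSY} and of Donoso and Sun \cite{DS}. A recent
preprint \cite{OAI} treats any number of consecutive powers of one mixing
transformation. As far as we know, the case of two arbitrary commuting
transformations is still open. Theorems~\ref{Thm:Main} and~\ref{Thm:Walk} solve
the corresponding problem for Kazhdan groups, for every $k$.

The closest quantitative results known to us are the multiple mixing estimates
of Bj\"orklund, Einsiedler and Gorodnik \cite{BEG}, and Austin's theorems on
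corners in quasirandom groups \cite{AuQ}. Lemma~\ref{Lem:Main} is a
noncommutative, ergodic-theoretic analogue of the theorem that a sum of $d$
small-bias generators fools polynomials of degree $d$. That approach was
introduced by Bogdanov and Viola \cite{BV} and completed by Viola \cite{Viola}.

Several ideas in the proof are borrowed. The matrices attached to a labelled
graph, and their decomposition into blocks, follow \cite{BKK}. The cube measures
are those of Host and Kra \cite{HK} and Host \cite{Host}. The tower of
extensions that adapts them to noncommutative groups is due to Austin
\cite{Au16}. The device of applying an inverse theorem to a dual function comes
from Peluse and Prendiville \cite{PP}. Our contribution is to combine these
tools so that convolution replaces the F\o lner property, and so that every step
loses only a power of the spectral parameter. The resulting errors are summable,
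which gives convergence almost everywhere.

\section{Paths and operators}

By linearity we may consider real functions only. The letters $C$ and
$\theta\in(0,1)$ denote constants that may change from line to line. They never
depend on the system, the functions, the representation, or $n$.

For a finite signed measure $m$ on $Q$, put
\begin{equation*}
\Lambda_m(\varphi_0,\dots,\varphi_k)=
\int\varphi_0\,A_m(\varphi_1,\dots,\varphi_k)\,d\nu,\qquad
\norm m_{(k)}=\sup\abs{\Lambda_m(\varphi_0,\dots,\varphi_k)}.
\end{equation*}
The supremum is over all $k$-systems of $Q$ and all functions with
$\abs{\varphi_i}\le1$. This is a seminorm, and
$\abs{m(Q)}\le\norm m_{(k)}\le\sum_g\abs{m(g)}$. The next proposition reduces
both theorems to estimates in this seminorm.

\begin{proposition}\label{Prop:ae}
Let $m_n$ be probability measures on $Q$ such that
$\norm{m_{n+q}-m_n}_{(k)}\le C\theta^n$. Then the averages $A_{m_n}$ satisfy
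\eqref{eq:main} in place of $s_n$, with new constants depending on
$p_1,\dots,p_k$.
\end{proposition}

\begin{proof}
We may assume that all $p_i$ are finite and that $\norm{\varphi_i}_{p_i}\le1$.
Put $\tau=\sum1/p_i<1$. For $R\ge1$, the part of $\varphi_i$ where
$\abs{\varphi_i}>R$ has norm at most $R^{1-1/\tau}$ in $L^{\tau p_i}$. Remove
these parts one at a time, and use H\"older's inequality with the exponents
$\tau p_i$. This gives
\begin{equation*}
\norm{A_{m_{n+q}-m_n}(\varphi_1,\dots,\varphi_k)}_1
\le CR^k\theta^n+2kR^{1-1/\tau}.
\end{equation*}
For $R=\theta^{-n/(2k)}$ the right side is at most $C\theta_1^n$, with
$\theta_1<1$. So the averages have a limit $\ell_r$ in $L^1$ along each residue
class $r$, and
\begin{equation*}
\norm{A_{m_n}(\varphi_1,\dots,\varphi_k)-\ell_{n\bmod q}}_1\le C\theta_1^n.
\end{equation*}
Multiply by $\theta_2^{-n}$, where $\theta_1<\theta_2<1$, and sum over $n$.
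\end{proof}

Let $\GG$ be a finite directed graph, with loops and multiple edges allowed.
Suppose each edge $e$ has a label $\xi(e)\in Q$ and a weight $w(e)>0$. The label
of a path is the ordered product of the labels of its edges. Define a matrix
whose entries are measures on $Q$:
\begin{equation*}
M_{u,v}=\sum_{e\colon u\to v}w(e)\,\delta_{\xi(e)}.
\end{equation*}
When such matrices are multiplied, their entries are convolved. We write
$M^n_{u,v}$ for the entries of $M^n$, and $M^\circ$ for the numerical matrix
$(M_{u,v}(Q))$. A strongly connected component of $\GG$ is called
\emph{critical} if the corresponding block of $M^\circ$ has spectral radius~$1$.

\begin{definition}
The graph $\GG$ is \emph{admissible} if
\begin{enumerate}
\item the powers of $M^\circ$ are bounded;
\item for every vertex $v$ of a critical component, the labels of the closed
paths based at $v$ generate a subgroup $Q_v$ of finite index in $Q$.
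\end{enumerate}
\end{definition}

\begin{theorem}\label{Thm:Graph}
Let $Q$ have property~\textup{(T)}, and let $\GG$ be admissible. There is
$q\ge1$ such that, for every $k$ and all vertices $u,v$,
\begin{equation*}
\norm{M^{n+q}_{u,v}-M^n_{u,v}}_{(k)}\le C\theta^n .
\end{equation*}
The constants $C$ and $\theta<1$ may depend on $k$.
\end{theorem}

To deduce Theorem~\ref{Thm:Main}, we use three facts about a non-elementary
hyperbolic group $\Gamma$ with a finite symmetric generating set $O$.
\begin{enumerate}
\item[(a)] The group is Markov (Cannon, Gromov; see \cite[Chapter~9]{GH}). That
is, there is a finite directed graph with edges labelled by elements of $O$, and
a vertex $v_0$, such that for every $n$ the labelling maps the paths of length
$n$ starting at $v_0$ bijectively onto $S_O(n)$.
\item[(b)] There is $\lambda>1$ with
$\lambda^n\le\#S_O(n)\le\#B_O(n)\le C\lambda^n$. The upper bound is due to
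Coornaert \cite{Coo}, and the lower bound follows from submultiplicativity.
\item[(c)] If a subgroup $\Gamma'$ has infinite index in $\Gamma$, then
$\#(\Gamma'\cap B_O(n))=o(\#B_O(n))$ (Gou\"ezel, Math\'eus and Maucourant
\cite[Theorem~4.3]{GMM}).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Take the graph from (a), and delete the vertices that cannot be reached from
$v_0$. Distinct paths of length $n$ from any given vertex then have distinct
labels in $B_O(n)$. Give every edge the weight $1/\lambda$. By (b), the powers
of $M^\circ$ are bounded.

Let $v$ lie in a critical component. By the Perron--Frobenius theorem, there is
$c>0$ such that, for infinitely many $n$, at least $c\lambda^n$ closed paths of
length $n$ are based at $v$. By (b) and (c), the labels of the closed paths at
$v$ generate a subgroup of finite index in $\Gamma$. So the graph becomes
admissible when its labels are projected to $Q$.

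The measure $\sigma_n=\sum_vM^n_{v_0,v}$ is $\lambda^{-n}$ times the image in
$Q$ of the counting measure on $S_O(n)$. Theorem~\ref{Thm:Graph} gives
$\norm{\sigma_{n+q}-\sigma_n}_{(k)}\le C\theta^n$. In particular,
$\abs{\sigma_{n+q}(Q)-\sigma_n(Q)}\le C\theta^n$. Since
$1\le\sigma_n(Q)\le C$, Proposition~\ref{Prop:ae} applies to the probability
measures $\sigma_n/\sigma_n(Q)$.

For balls, use the measures
$\sigma'_n=\sum_{j=0}^n\lambda^{-j}\sigma_{n-j}$. Their masses also lie in
$[1,C]$, and
\begin{equation*}
\norm{\sigma'_{n+q}-\sigma'_n}_{(k)}
\le C\sum_{j=0}^n\lambda^{-j}\theta^{n-j}+C\lambda^{-n},
\end{equation*}
which decays exponentially.
\end{proof}

\section{The Main Lemma}

For a unitary representation $\pi$ of $Q$, write $\pi(m)=\sum_gm(g)\pi(g)$, and
let $P_\pi$ be the orthogonal projection onto the invariant vectors.

\begin{definition}
Let $0\le\eps\le1$. A probability measure $\beta$ on $Q$ is
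\emph{$\eps$-uniform} if $\norm{\pi(\beta)-P_\pi}\le\eps$ for every unitary
representation $\pi$. We denote by $\KK_k(\eps)$ the convex hull of the
convolutions $\beta_1*\dots*\beta_k$ of $k$ measures that are $\eps$-uniform.
\end{definition}

The convolution of an $\eps$-uniform and an $\eps'$-uniform measure is
$\eps\eps'$-uniform. Hence $\KK_k(\eps)\subset\KK_{k-1}(\eps)$ for $k\ge2$.

\begin{lemma}\label{Lem:Main}
Let $Q$ be any countable group. If $m,m'\in\KK_k(\eps)$, then
\begin{equation*}
\norm{m-m'}_{(k)}\le4\eps^{2^{-k^2}}.
\end{equation*}
\end{lemma}

The proof occupies Section~\ref{Sec:Proof}. We first derive the remaining
statements from the lemma.

For Corollary~\ref{Cor:Finite}, let $T_i$ act on $X=Q^k$ by left multiplication
in the $i$-th coordinate. The measure $g\mapsto\beta(g^{-1})$ is $\eps$-uniform.
The Haar measure of $Q$ is $0$-uniform and idempotent. So the lemma applies to
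their $k$-th convolution powers.

\begin{proof}[Proof of Theorem~\ref{Thm:Walk}]
Let $\pi$ be the direct sum of all cyclic unitary representations of $Q$, up to
equivalence, that have no nonzero invariant vectors. For a unit vector $f$,
\begin{equation*}
\sum_{g,h}\mu(g)\mu(h)\norm{\pi(g)f-\pi(h)f}^2=2-2\norm{\pi(\mu)f}^2 .
\end{equation*}
If $\norm{\pi(\mu)}=1$, this identity and the assumptions on the support of
$\mu$ give almost invariant unit vectors, contrary to property~(T). So $\mu$ is
$\theta$-uniform for some $\theta<1$, and both $\mu^{*n}$ and $\mu^{*(n+1)}$ lie
in $\KK_k(\theta^{\lfloor n/k\rfloor})$. Now apply Lemma~\ref{Lem:Main} and
Proposition~\ref{Prop:ae}.

Applying the lemma to the powers of two different measures shows that their
limits agree for bounded functions. H\"older's inequality extends this to all
$\varphi_i\in L^{p_i}$.
\end{proof}

This argument also shows that $\KK_k(\eps)\ne\varnothing$ for every $\eps>0$
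when $Q$ has property~(T).

For Theorem~\ref{Thm:Graph} we need a spectral gap for the matrix $M$. We use
two standard facts \cite[Chapter~1]{BHV}: property~(T) passes to subgroups of
finite index, and a countable group with property~(T) has finite
abelianization.

\begin{proposition}\label{Prop:Gap}
Under the assumptions of Theorem~\ref{Thm:Graph}, there is a normal subgroup
$Q_0$ of finite index in $Q$ such that
\begin{equation*}
\norm{\pi(M^n_{u,v})}\le C\theta^n
\end{equation*}
for every unitary representation $\pi$ of $Q$ without nonzero $Q_0$-invariant
vectors.
\end{proposition}

\begin{proof}
For every vertex $v$ of a critical component, the commutator subgroup
$[Q_v,Q_v]$ has finite index in $Q$. Let $Q_0$ be a normal subgroup of finite
index contained in all these subgroups. Let $\pi$ be the direct sum of all
cyclic representations without nonzero $Q_0$-invariant vectors. It suffices to
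show that the operator matrix $\pi(M)$ has spectral radius less than~$1$.

This matrix is block triangular with respect to the strongly connected
components. A non-critical diagonal block has spectral radius at most that of
the corresponding block of $M^\circ$, which is less than~$1$.

Consider a critical block. Conjugating it by the diagonal matrix formed from its
positive Perron eigenvector, we obtain an operator
\begin{equation*}
(Bf)_u=\sum_v\ \sum_{e\colon u\to v}p(e)\,\pi(\xi(e))f_v ,
\end{equation*}
where the numbers $p(e)>0$ are the transition probabilities of an irreducible
Markov chain. Let $(\rho_u)$ be its stationary distribution. Then $B$ is a
contraction for the norm $\norm f^2=\sum\rho_u\norm{f_u}^2$.

Suppose that the spectrum of $B$ contains a point $z$ with $\abs z=1$. This is a
boundary point of the spectrum, so there are unit vectors $f^{(i)}$ with
$\norm{Bf^{(i)}-zf^{(i)}}\to0$. It follows that
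\begin{equation*}
\sum_{u,v}\ \sum_{e\colon u\to v}\rho_u\,p(e)
\bigl\|\pi(\xi(e))f^{(i)}_v-zf^{(i)}_u\bigr\|^2
=2-2\operatorname{Re}\langle Bf^{(i)},zf^{(i)}\rangle\to0 .
\end{equation*}
Fix a vertex $v$ of the component. By strong connectivity,
$\norm{f_v^{(i)}}\to1$. If $g$ is the label of a closed path of length $l$ based
at $v$, then
\begin{equation*}
\norm{\pi(g)f^{(i)}_v-z^lf^{(i)}_v}\to0 .
\end{equation*}
So $(f_v^{(i)})_i$ is a sequence of approximate eigenvectors for every element
of $Q_v$. It is therefore almost invariant under $[Q_v,Q_v]$, and hence under
$Q_0$. This contradicts property~(T) for $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Graph}]
1. We first move all labels into $Q_0$. Choose a set $R\ni1$ of representatives
of the cosets $Q_0c$. Form a graph with vertices $(u,c)$, where $u$ is a vertex
of $\GG$ and $c\in R$. Each edge $e\colon u\to v$ and each $c\in R$ give an edge
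$(u,c)\to(v,c')$, where $c'\in R$ is determined by $c\,\xi(e)\in Q_0c'$. This
edge has weight $w(e)$ and label $c\,\xi(e)c'^{-1}\in Q_0$.

Let $\tilde M$ be the matrix of the new graph. Then
\begin{equation}\label{eq:cover}
M^n_{u,v}=\sum_{c\in R}\tilde M^n_{(u,1),(v,c)}*\delta_c .
\end{equation}
Convolving a measure with $\delta_c$ on the right only replaces each $\varphi_i$
by $T^c_{[1,i]}\varphi_i$. Also, every $k$-system of $Q$ restricts to a
$k$-system of $Q_0$. So it suffices to prove the estimate of the theorem for the
entries of $\tilde M^n$, with the seminorm taken over $Q_0$.

\medskip

2. Let $a^n_{x,y}$ be the total mass of $\tilde M^n_{x,y}$. These numbers are
the entries of the powers of a nonnegative matrix, and they are bounded. By the
Perron--Frobenius theorem, the eigenvalues of modulus one of that matrix are
roots of unity. By boundedness, they have no nontrivial Jordan blocks. Hence
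there is $q\ge1$ with
\begin{equation}\label{eq:mass}
\abs{a^{n+q}_{x,y}-a^n_{x,y}}\le C\theta^n .
\end{equation}

Let $\pi$ be a unitary representation of $Q_0$, and let $\hat\pi$ be the
induced representation of $Q$. The operator $\hat\pi(g)$ is the block matrix
whose $(c,c')$ entry is $\pi(cgc'^{-1})$ if $cgc'^{-1}\in Q_0$, and zero
otherwise. Thus $\pi(\tilde M)=\hat\pi(M)$. If $\pi$ has no nonzero invariant
vectors, then, as $Q_0$ is normal, $\hat\pi$ has no nonzero $Q_0$-invariant
vectors. So Proposition~\ref{Prop:Gap} shows that, for every $\pi$,
\begin{equation}\label{eq:unif}
\norm{\pi(\tilde M^n_{x,y})-a^n_{x,y}P_\pi}\le C\theta^n .
\end{equation}

\medskip

3. We may assume that $n$ is large. Put $j=\lfloor n/k\rfloor$, and write
$n=n_1+\dots+n_k$ with all $n_i\ge j$. Then
\begin{equation*}
\tilde M^n_{x,y}=\sum_{x_1,\dots,x_{k-1}}
\tilde M^{n_1}_{x,x_1}*\tilde M^{n_2}_{x_1,x_2}*\dots*
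\tilde M^{n_k}_{x_{k-1},y}.
\end{equation*}
The number of terms does not depend on $n$. The terms in which some factor has
mass less than $\theta^{j/2}$ have total mass at most $C\theta^{j/2}$. In each
of the other terms, every factor becomes $\eps$-uniform after normalization,
with $\eps=C\theta^{j/2}$, by \eqref{eq:unif}. Consequently there is
$m\in\KK_k(\eps)$ such that
\begin{equation}\label{eq:approx}
\sum_{g\in Q_0}\bigl|\tilde M^n_{x,y}(g)-a^n_{x,y}\,m(g)\bigr|
\le C\theta^{j/2}.
\end{equation}
If all the terms were discarded, any $m\in\KK_k(\eps)$ will do.

The same argument works for $n+q$, with the same $j$, and gives a measure
$m'\in\KK_k(\eps)$. By \eqref{eq:mass} and Lemma~\ref{Lem:Main},
\begin{equation*}
\norm{\tilde M^{n+q}_{x,y}-\tilde M^n_{x,y}}_{(k)}
\le C\theta^{j/2}+C\theta^n+C\eps^{2^{-k^2}} .
\end{equation*}
The right side decays exponentially in $n$.
\end{proof}

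\section{Proof of Lemma~\ref{Lem:Main}}\label{Sec:Proof}

The proof is an induction on $k$. We bound each of the two averages by a cubic
integral of its last function. We then express this integral as a correlation
with a product of invariant functions. Finally, we apply both facts to a dual
function of the difference $m-m'$, for which the correlation turns out to be an
average of order $k-1$.

\medskip

1. \emph{Cube measures.} Fix a $k$-system, and put $H_j=T_{[j,k]}$. Given an
action $H$ on a probability space $(Y,\eta)$, let $\II$ be its $\sigma$-algebra
of invariant sets. The \emph{relative square} of $\eta$ over $H$ is the measure
on $Y\times Y$ for which the integral of $a\otimes b$ equals
\begin{equation*}
\int\mathbb E(a\mid\II)\,\mathbb E(b\mid\II)\,d\eta .
\end{equation*}
It is invariant under $H\times\mathrm{id}$ and $\mathrm{id}\times H$. It is also
invariant under $T\times T$ whenever $T$ preserves $\eta$ and commutes with $H$.

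Set $(X_{k+1},\nu_{k+1})=(X,\nu)$. For $j=k,\dots,1$, let
$X_j=X_{j+1}\times X_{j+1}$, and let $\nu_j$ be the relative square of
$\nu_{j+1}$ over $H_j$. Here and below, all actions on the powers $X_j$ of $X$
are diagonal. The definition is legitimate: by descending induction, $\nu_j$ is
invariant under $T_1,\dots,T_{j-1}$ and $H_j$, and hence under every $H_i$ with
$i\le j$.

For a bounded function $\varphi$ on $X$, let $\varphi^{\otimes}$ denote the
product of its values over all coordinates of $X_j$. Put
\begin{equation*}
N(\varphi)=\int_{X_1}\varphi^{\otimes}\,d\nu_1
=\norm{P_{H_1}\varphi^{\otimes}}^2_{L^2(\nu_2)}\ge0 .
\end{equation*}
Since $\pi(\beta)$ is the identity on invariant vectors and preserves their
orthogonal complement, for $\eps$-uniform $\beta$ and $\abs\varphi\le1$ we have
\begin{equation}\label{eq:one}
\Bigl\|\sum_h\beta(h)H_1^h\varphi^{\otimes}\Bigr\|^2_{L^2(\nu_2)}
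\le N(\varphi)+\eps^2 .
\end{equation}

\begin{claim}\label{Clm:Upper}
If $m\in\KK_k(\eps)$ and $\abs{\varphi_i}\le1$ for all $i$, then
\begin{equation*}
\norm{A_m(\varphi_1,\dots,\varphi_k)}_2^{2^k}\le N(\varphi_k)+k\eps^2 .
\end{equation*}
\end{claim}

\begin{proof}
By convexity, we may assume that $m=\beta_1*\dots*\beta_k$. For $k=1$ the claim
is \eqref{eq:one}. For $k\ge2$, write $m=m_1*\beta$, where
$m_1\in\KK_{k-1}(\eps)$ and $\beta$ is $\eps$-uniform. Put
\begin{equation*}
\psi_i^{h,h'}=T_{[1,i]}^h\varphi_i\cdot T_{[1,i]}^{h'}\varphi_i .
\end{equation*}
Let $A'$ and $N'$ refer to the $(k-1)$-system $(T_2,\dots,T_k)$. By Jensen's
inequality,
\begin{align*}
\norm{A_m(\varphi_1,\dots,\varphi_k)}_2^2
&\le\sum_gm_1(g)\Bigl\|\sum_h\beta(h)\prod_{i=1}^k
T_{[1,i]}^gT_{[1,i]}^h\varphi_i\Bigr\|_2^2\\
&=\sum_{h,h'}\beta(h)\beta(h')\sum_gm_1(g)
\int\prod_{i=1}^kT_{[1,i]}^g\psi_i^{h,h'}\,d\nu\\
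&\le\sum_{h,h'}\beta(h)\beta(h')\,
\norm{A'_{m_1}(\psi_2^{h,h'},\dots,\psi_k^{h,h'})}_2 .
\end{align*}
In the last step we removed the common factor $T_1^g$ from the integral and used
$\abs{\psi_1^{h,h'}}\le1$. Raise this inequality to the power $2^{k-1}$. Jensen's
inequality and the induction hypothesis give
\begin{equation*}
\norm{A_m(\varphi_1,\dots,\varphi_k)}_2^{2^k}
\le\sum_{h,h'}\beta(h)\beta(h')N'(\psi_k^{h,h'})+(k-1)\eps^2 .
\end{equation*}
The last cube measure of the system $(T_2,\dots,T_k)$ is $\nu_2$. Therefore
\begin{equation*}
N'(\psi_k^{h,h'})=\int_{X_2}
H_1^h\varphi_k^{\otimes}\cdot H_1^{h'}\varphi_k^{\otimes}\,d\nu_2 .
\end{equation*}
So the sum over $h,h'$ is the left side of \eqref{eq:one} with
$\varphi=\varphi_k$, and the claim follows.
\end{proof}

\medskip

2. \emph{Extensions.} This step follows Austin \cite{Au16}. It requires no
amenability, and we include the proofs. All spaces are standard probability
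spaces, and all maps and actions preserve the measures. Functions on a factor
are also regarded as functions on its extensions.

\begin{claim}\label{Clm:Coind}
Let $K$ be a subgroup of a countable group $G$. Let $Y$ be a $G$-space, $Z$ a
$K$-space, and $\alpha\colon Z\to Y$ a $K$-equivariant map. Then there are a
$G$-space $\tilde Y$ and a $K$-equivariant map $\tilde Y\to Z$ whose composition
with $\alpha$ is $G$-equivariant.
\end{claim}

\begin{proof}
Let $\tilde Y$ consist of the families $(z_g)_{g\in G}$ of points of $Z$ such
that
\begin{equation*}
z_{\kappa g}=\kappa z_g,\qquad\alpha(z_g)=g\,\alpha(z_1)
\qquad(\kappa\in K,\ g\in G).
\end{equation*}
The group $G$ acts by $(\gamma z)_g=z_{g\gamma}$. The map $z\mapsto z_1$ is
$K$-equivariant, and $z\mapsto\alpha(z_1)$ is $G$-equivariant.

Let $(\eta_y)_{y\in Y}$ be the disintegration of the measure on $Z$ over $Y$. To
define a measure on $\tilde Y$, first choose $y\in Y$ at random. Then, for $g$
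in a set of representatives of the cosets $Kg$, choose the points $z_g$
independently, with laws $\eta_{gy}$. Since
$\kappa_*\eta_y=\eta_{\kappa y}$ for $\kappa\in K$ and almost every $y$, this
measure does not depend on the representatives. Right multiplication by
$\gamma$ permutes the cosets, and $\gamma$ preserves the measure on $Y$. Hence
the measure on $\tilde Y$ is $G$-invariant. The law of $z_1$ is the given
measure on $Z$.
\end{proof}

\begin{claim}\label{Clm:Ext}
Let $\abs\varphi\le1$. There is a $k$-system $(\tilde X,\tilde\nu)$ extending
$X$, and there are functions $F_1,\dots,F_k$ on $\tilde X$, such that
$\abs{F_j}\le1$, each $F_j$ is $H_j$-invariant, and
\begin{equation*}
N(\varphi)=\int_{\tilde X}\varphi\,F_1\cdots F_k\,d\tilde\nu .
\end{equation*}
\end{claim}

\begin{proof}
We construct a tower of $k$-systems $Y_1\to\dots\to Y_{k+1}=X$, maps
$\Pi_j\colon Y_j\to X_j$, and $H_j$-invariant functions $F_j$ on $Y_j$ with
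$\abs{F_j}\le1$, so that
\begin{enumerate}
\item[(i)] $\Pi_j$ sends the measure on $Y_j$ to $\nu_j$, and is
$H_i$-equivariant for all $i<j$;
\item[(ii)] $\varphi^{\otimes}\circ\Pi_j=\varphi\,F_j\cdots F_k$.
\end{enumerate}
We start with $\Pi_{k+1}=\mathrm{id}$. At the end, $\tilde X=Y_1$ has the
required properties.

Suppose that $Y_{j+1}$ has been constructed, and let $Z$ be its relative square
over $H_j$. Consider the following $j$ actions of $Q$ on $Z$:
\begin{equation*}
T_i\times T_i\quad(1\le i<j-1),\qquad
T_{j-1}\times H_{j-1},\qquad
H_j\times\mathrm{id}.
\end{equation*}
For $j=1$ only the last one is present. These actions commute with one another.
They preserve the measure; for the middle one, this follows from
\begin{equation*}
T_{j-1}\times H_{j-1}=(T_{j-1}\times T_{j-1})(\mathrm{id}\times H_j).
\end{equation*}
So they define an action on $Z$ of the group
\begin{equation*}
K=\{(g_1,\dots,g_k)\in Q^k: g_j=\dots=g_k\}\cong Q^j .
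\end{equation*}
The first projection $Z\to Y_{j+1}$ is $K$-equivariant. For $i\le j$, the
subgroup of $Q^k$ that defines $H_i$ is contained in $K$. It acts on $Z$ as
$H_i\times H_i$ if $i<j$, and as $H_j\times\mathrm{id}$ if $i=j$.

Claim~\ref{Clm:Coind} with $G=Q^k$ gives a $k$-system $Y_j$ extending $Y_{j+1}$,
together with a $K$-equivariant map $Y_j\to Z$. Denote the two components of
this map by $y$ and $y'$, and put
\begin{equation*}
\Pi_j=\bigl(\Pi_{j+1}(y),\Pi_{j+1}(y')\bigr),\qquad
F_j=\varphi^{\otimes}\bigl(\Pi_{j+1}(y')\bigr).
\end{equation*}
Then $F_j$ is $H_j$-invariant, (ii) holds, and $\Pi_j$ is $H_i$-equivariant for
$i<j$.

It remains to identify the law of $\Pi_j$. The map $\Pi_{j+1}$ is
$H_j$-equivariant. Hence pulling functions back by $\Pi_{j+1}$ commutes with the
projection onto $H_j$-invariant functions. So $\Pi_{j+1}\times\Pi_{j+1}$ sends
the relative square to the relative square, and the law of $\Pi_j$ is $\nu_j$.
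\end{proof}

\medskip

3. \emph{The induction.} Put
\begin{equation*}
d_k=\tfrac12\sup\{\norm{m-m'}_{(k)}: m,m'\in\KK_k(\eps)\}.
\end{equation*}
Every measure in $\KK_1(\eps)$ is $\eps$-uniform, so $d_1\le\eps$. We show that
for $k\ge2$
\begin{equation}\label{eq:rec}
d_k\le(d_{k-1}+k\eps^2)^{2^{-k-1}}.
\end{equation}

Let $m,m'\in\KK_k(\eps)$, and put $\omega=\frac12(m-m')$. Fix a $k$-system and
functions $\varphi_0,\dots,\varphi_k$ with $\abs{\varphi_i}\le1$. Define the
dual function
\begin{equation*}
\Phi=\sum_g\omega(g)\,T_{[1,k]}^{g^{-1}}
\Bigl(\,\prod_{i=0}^{k-1}T_{[1,i]}^g\varphi_i\Bigr).
\end{equation*}
Then $\abs\Phi\le1$, and for every bounded $\psi$
\begin{equation}\label{eq:dual}
\int\Phi\,\psi=\Lambda_\omega(\varphi_0,\dots,\varphi_{k-1},\psi).
\end{equation}
This identity also holds for bounded functions $\psi$ on any $k$-system
extending $X$. We use it three times.

First take $\psi=\varphi_k$. We obtain
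\begin{equation}\label{eq:first}
\abs{\Lambda_\omega(\varphi_0,\dots,\varphi_k)}\le\norm\Phi_2 .
\end{equation}

Next take $\psi=\Phi$, and apply Claim~\ref{Clm:Upper} separately to $m$ and to
$m'$. This gives
\begin{equation}\label{eq:second}
\norm\Phi_2^2=\Lambda_\omega(\varphi_0,\dots,\varphi_{k-1},\Phi)
\le\bigl(N(\Phi)+k\eps^2\bigr)^{2^{-k}} .
\end{equation}

Finally, apply Claim~\ref{Clm:Ext} to $\Phi$, and take $\psi=F_1\cdots F_k$ on
$\tilde X$. Since $F_j$ is invariant under $T_{[j,k]}$, we have
$T_{[1,k]}^gF_j=T_{[1,j-1]}^gF_j$. Therefore
\begin{align*}
N(\Phi)&=\Lambda_\omega(\varphi_0,\dots,\varphi_{k-1},F_1\cdots F_k)\\
&=\sum_g\omega(g)\int_{\tilde X}\,\prod_{i=0}^{k-1}
T_{[1,i]}^g(\varphi_iF_{i+1})\,d\tilde\nu .
\end{align*}
The last expression is a form of order $k-1$, for the $(k-1)$-system
$(\tilde X;T_1,\dots,T_{k-1})$, evaluated on functions bounded by~$1$. As
$\KK_k(\eps)\subset\KK_{k-1}(\eps)$, we conclude that $N(\Phi)\le d_{k-1}$.
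Together with \eqref{eq:first} and \eqref{eq:second}, this proves
\eqref{eq:rec}.

It remains to check that $d_k\le2\eps^{2^{-k^2}}$. This holds for $k=1$. If it
holds for $k-1$, then \eqref{eq:rec} gives
\begin{equation*}
d_k\le\bigl((k+2)\,\eps^{2^{-(k-1)^2}}\bigr)^{2^{-k-1}}\le2\eps^{2^{-k^2}},
\end{equation*}
because $k+2\le2^{2^{k+1}}$ and $(k-1)^2+k+1\le k^2$ for $k\ge2$. This proves
Lemma~\ref{Lem:Main}, and with it Theorems~\ref{Thm:Main}, \ref{Thm:Walk}
and~\ref{Thm:Graph}.\qed

\medskip

We end by identifying the limit in Theorem~\ref{Thm:Main} when all the actions
$T_{[i,j]}$, $i\le j$, are weakly mixing. Their restrictions to $Q_0$ are then
weakly mixing too. So all the cube measures for $Q_0$ are product measures, and
$N(\varphi)=(\int\varphi\,d\nu)^{2^k}$.

Let the functions $\varphi_i$ be bounded, with $\int\varphi_k\,d\nu=0$. By
\eqref{eq:cover}, \eqref{eq:approx} and Claim~\ref{Clm:Upper}, the averages tend
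to zero. Subtracting the mean from $\varphi_k$ and using induction on $k$, we
obtain $\ell_r=\prod_i\int\varphi_i\,d\nu$ for all bounded functions. H\"older's
inequality extends this to $\varphi_i\in L^{p_i}(X,\nu)$.

\end{document}
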